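# Tagging bias and the energy loss hierarchy of heavy quark jets in high-energy nuclear collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many heavy quark (HQ) jets come from gluon splitting. Transport simulations by Wang *et al.* place the energy loss of these $g\to Q$-jets above that of HQ-initiated jets ($Q\to Q$-jets) and below that of gluon jets. We calculate it analytically in the quenching-weight picture, to all orders in the vacuum shower. The first inequality can be strengthened. At double-logarithmic accuracy, a $g\to Q$-jet loses at least as much energy as two independent $Q\to Q$-jets, in distribution and for any splitting time. The second inequality reverses at high energy. With complete leading-order splitting functions, quark masses, momentum conservation and fixed coupling, we prove that the quenching weight of $g\to Q$-jets, counted per heavy quark, approaches $\epsilon P_g(\epsilon)/\langle\epsilon\rangle$, where $P_g$ is that of gluon jets. Both c-jets and b-jets then lose more energy than inclusive jets. A closed formula describes the crossover and suggests that it lies at the TeV scale. We also propose a selection of HQ jets that, at double-logarithmic accuracy, loses more energy than inclusive jets at every $p_T$.

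## I. Introduction

Jets produced in nuclear collisions lose energy in the quark-gluon plasma (QGP). The loss depends on the color charge of the initiating parton and on how many shower partons the medium resolves [1–5]. A selection correlated with the shower history can therefore change the observed quenching [6,7].

Heavy quarks add a mass scale. The dead cone reduces their radiation [8], and ATLAS finds b-jets to be less suppressed than inclusive jets [9]. The interpretation is complicated by gluon splitting, which puts heavy flavor into jets initiated by massless partons [10,11].

Wang, Li, Li, Zhang and Wang [12] separated the production channels in a transport simulation at $p_T$ up to a few hundred GeV. For the mean energy losses $\ell$ they found

$$\ell_g>\ell_{g\to c}>\ell_q\gtrsim\ell_{c\to c}>\ell_{b\to b}.\tag{1}$$

They also found that the nuclear modification factor $R_{AA}$ of c-jets can fall below the inclusive one. They created all pairs before the QGP forms and left the role of the splitting time open. Analytic resummations exist for inclusive jets [2,4,5] and for $Q\to Q$-jets [13], and jets containing a $c\bar c$ pair have been simulated in Ref. [14]. We know of no analytic resummation of the energy loss of such jets.

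This paper supplies one. A shower with many gluons has more chances to create a heavy pair, and it also has more partons that lose energy. Heavy-flavor tagging thus favors strongly quenched jets. We show that this bias survives at high energy and reverses the first inequality in Eq. (1). We also derive a lower bound on the loss of $g\to Q$-jets for any splitting time.

Section II derives the correlation between heavy flavor and parton content in p+p collisions. Section III specifies the energy loss. Section IV gives the results and Sec. V a summary.

## II. Heavy quark production inside jets in p+p collisions

We use an angular-ordered shower that starts at the jet radius $\theta=R$. A parton of momentum $p$ splits into fractions $z$ and $\bar z=1-z$, with $k_\perp=z\bar zp\theta$. We take $N_c=3$ and fixed coupling, and set $\gamma^2=2C_A\alpha_s/\pi$, $r=C_F/C_A=4/9$ and $\zeta=n_f/18$. The quasi-collinear rates per $dz\,d\ln\theta$ are [15]

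$$\begin{aligned}
W_{g\to gg}&=\frac{\gamma^2}{2}\frac{(1-z\bar z)^2}{z\bar z}\,\Theta(k_\perp-Q_0),\\
W_{Q\to gQ}&=\frac{r\gamma^2}{2}\Big[\frac{1+\bar z^2}{z}-\frac{2z\bar zM^2}{k_\perp^2+z^2M^2}\Big]\frac{k_\perp^2\,\Theta(k_\perp-Q_0)}{k_\perp^2+z^2M^2},\\
W_{g\to Q\bar Q}&=\frac{\gamma^2}{12}\Big[1-2z\bar z+\frac{2z\bar zM^2}{k_\perp^2+M^2}\Big]\frac{k_\perp^2}{k_\perp^2+M^2}.
\end{aligned}\tag{2}$$

For light quarks $M=0$, and the cutoff $Q_0$ also applies to $g\to q\bar q$. A subjet depends on its kinematics only through $y=\ln(p\theta/Q_0)$.

Call $X$ *additive* if it is a sum over final partons of independent non-negative terms, each with finite variance and a distribution fixed by the parton species. One example is the number $N$ of quarks and antiquarks of a given heavy flavor. Let two additive quantities $X,X'$ have means $f_i(y),h_i(y)$ and covariance $K_i(y)$ in a jet initiated by parton $i$. Define

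$$\Delta f=f_j(y+\ln z)+f_k(y+\ln\bar z)-f_i(y),\qquad (Lf)_i=\sum_{jk}\int dz\,W_{i\to jk}\,\Delta f.\tag{3}$$

The two daughters evolve independently, so a splitting replaces $\langle XX'\rangle_i$ by $\langle XX'\rangle_j+\langle XX'\rangle_k+f_jh_k+f_kh_j$. Subtracting $\partial_y(f_ih_i)$ gives the exact equations

$$\partial_yf=Lf,\qquad \partial_yK=LK+\sum_{jk}\int dz\,W\,\Delta f\,\Delta h.\tag{4}$$

Let $W_\infty$ and $L_\infty$ be the rates and the operator without masses or cutoff. On flavor-symmetric functions proportional to $e^{sy}$, $L_\infty$ acts as the matrix

$$\begin{aligned}
A_{gg}&=\gamma^2\Big[\tfrac1s-H_s-\tfrac2{s+1}+\tfrac1{(s+2)(s+3)}+\tfrac{11}{12}-\zeta\Big],\\
A_{gq}&=3\zeta\gamma^2\Big[\tfrac1{s+1}-\tfrac2{(s+2)(s+3)}\Big],\\
A_{qg}&=r\gamma^2\Big[\tfrac1s-\tfrac1{s+1}+\tfrac1{2(s+2)}\Big],\\
A_{qq}&=r\gamma^2\Big[\tfrac34-H_s-\tfrac1{s+1}+\tfrac1{2(s+1)(s+2)}\Big],
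\end{aligned}\tag{5}$$

where $H_s$ is the harmonic number. For real $s>0$ all entries decrease with $s$, and so does the larger eigenvalue $\chi(s)$. It diverges as $s\to0$, and $\chi(1)=0$ by momentum conservation. Hence $\chi(\lambda)=\lambda$ has a unique root $\lambda\in(0,1)$. Let $v=(v_g,v_q)$ be the corresponding positive eigenvector, with $v_g=1$, and put

$$\Gamma_i=\sum_{jk}\int dz\,W_\infty\,(v_jz^\lambda+v_k\bar z^\lambda-v_i)^2,\qquad V_i=\frac{\big[(2\lambda-A(2\lambda))^{-1}\Gamma\big]_i}{v_i^2}.\tag{6}$$

Since $2\lambda>\chi(2\lambda)$, the inverse matrix has positive entries. Therefore $V_i>0$.

We now prove the following. If all $f_i$ and $h_i$ are positive at large $y$, there are constants $\beta_X>0$ and $\eta>0$ such that

$$f_i=\beta_Xv_ie^{\lambda y}\big[1+O(e^{-\eta y})\big],\qquad \frac{K_i}{f_ih_i}=V_i+O(e^{-\eta y}).\tag{7}$$

The limit $V_i$ is the same for every choice of $X$ and $X'$. The fixed-coupling moments of the massless multiplicity are due to Dremin and Hwa [16], and the proportionality of different counts is familiar from general branching processes [17]. We give a direct proof because our rates have masses, a cutoff and a soft singularity. Below, $\lesssim$ omits constants independent of $y$.

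*The Green function.* Let $s=\sigma+i\tau$ with $\sigma\ge\lambda$. Positivity of the rates gives $|A_{ij}(s)|\le A_{ij}(\sigma)$ for $i\ne j$. It also gives $\mathrm{Re}\,A_{ii}(s)\le A_{ii}(\sigma)<\sigma$, with the first inequality strict for $\tau\neq0$. Thus

$$|s-A_{gg}(s)|\,|s-A_{qq}(s)|\ge[\sigma-A_{gg}(\sigma)][\sigma-A_{qq}(\sigma)]\ge|A_{gq}(s)A_{qg}(s)|,$$

with equality throughout only at $s=\lambda$. This is the only pole of $(s-A)^{-1}$ with $\mathrm{Re}\,s\ge\lambda$, and it is simple because $\chi'\le0$. Flavor differences evolve with $A_{qq}$ alone, whose real part is negative, so they add no poles.

For $\mathrm{Re}\,s\ge\lambda/2$ and large $|s|$ we have $A=O(\ln|s|)$. This half-plane therefore contains finitely many poles, and $(s-A)^{-1}-1/s$ is integrable on vertical lines that avoid them. Shifting the Laplace contour past $\lambda$ gives the Green function of $\partial_y-L_\infty$,

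$$G(y)=\Pi\,e^{\lambda y}+O(e^{(\lambda-\eta)y}),\tag{8}$$

where $0<\eta<\lambda/2$ and the range of $\Pi$ is spanned by $v$.

*Masses and cutoff.* Let $F$ be bounded for $y\le0$. For $y>0$, suppose $|F|\lesssim e^{\sigma y}$ and $|\partial_yF|\lesssim(1+y)e^{\sigma y}$, with $1\le\sigma\le2$. Put $\hat F=F\,\Theta(y)$ and $J=LF-L_\infty\hat F$. Equation (2) implies

$$|W-W_\infty|\lesssim W_\infty\min[1,(z\bar ze^y)^{-2}].$$

For emission of a gluon with $z<1/2$, at $y>1$,

$$|\Delta\hat F|\lesssim(ze^y)^\sigma\,\Theta(ze^y-1)+z(1+y)e^{\sigma y}.$$

Away from soft-gluon endpoints, $W_\infty$ is bounded and $|\Delta\hat F|\lesssim e^{\sigma y}$. Finally, $L(F-\hat F)$ is bounded, because only $g\to Q\bar Q$ produces daughters with $y<0$. Integration over $z$ gives

$$|J|\lesssim(1+y)\,e^{(\sigma-1)y},\tag{9}$$

up to an integrable logarithm at $y=0$.

*The means.* A splitting with $k_\perp>Q_0$ gives each daughter a momentum above $Q_0/R$, so there are fewer than $e^y$ such splittings. Each gluon converts to a heavy pair at most once. The number of final partons is therefore $\lesssim e^y$. The total splitting rate is $\lesssim1+y$, so Eq. (9) applies to $f$ with $\sigma=1$. Inserting Eq. (8) into $\hat f=Gf(0)+G*J$ gives

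$$f=\beta_Xve^{\lambda y}+O(e^{(\lambda-\eta)y}).$$

To show $\beta_X>0$, take $\lambda'\in(\lambda-\eta,\lambda)$ and the positive eigenvector $v'$ of $A(\lambda')$. Set $\varphi=v'e^{\lambda'y}\Theta(y-y_0)$, where $f>0$ for $y\ge y_0$. Since $(L\varphi)_i/\varphi_i\to\chi(\lambda')>\lambda'$, we have $\partial_y\varphi<L\varphi$ beyond some $y_1>y_0$. Choose $\kappa>0$ with $f>\kappa\varphi$ on $[y_0,y_1]$. At a first later zero of a component of $f-\kappa\varphi$, its derivative would exceed $L(f-\kappa\varphi)\ge0$, which is impossible. Hence $f\ge\kappa\varphi$, and this requires $\beta_X>0$.

*The covariance.* The error in $\Delta f$ is $O(e^{(\lambda-\eta)y})$ uniformly in $z$. The source in Eq. (4) is therefore

$$\beta_X\beta_{X'}e^{2\lambda y}\big[\Gamma+O\big((1+y)e^{-\eta y}\big)\big].$$

The bound on the parton number gives $|K|\lesssim e^{2y}$. Equations (8) and (9) with $\sigma=2$ improve this to $|K|\lesssim e^{(1+\lambda)y}$. A second use of Eq. (9) gives $|J|\lesssim(1+y)e^{\lambda y}$, which is negligible against the source. Convolution with $G$ then yields

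$$K_i=\beta_X\beta_{X'}e^{2\lambda y}\big[v_i^2V_i+O\big((1+y)e^{-\eta y}\big)\big].$$

After a small reduction of $\eta$, this proves Eq. (7).

## III. Jet energy loss in the quark-gluon plasma

We use the quenching-weight picture [1,2,5]. Each resolved parton of species $i$ independently sends energy $\omega$ out of the cone as a Poisson process with rate $I_i(\omega,t)$. The rates may describe elastic or radiative loss in any expanding medium. They are independent of the parton momentum, and the resulting losses have positive mean and finite variance. The jet loss $\epsilon$ is their sum.

We consider two treatments of the resolution.

- **Treatment A.** All partons of the shower of Sec. II are resolved, and heavy pairs exist before the QGP forms, as in Ref. [12]. Then $\epsilon$ is additive.
- **Treatment B.** Only emissions in a region $\Omega$ are resolved, for example $\theta>\theta_c$ and $\omega^3\theta^4>2\hat q$ [2,3]. Other emissions can create heavy quarks but add no loss. A pair loses energy as its parent gluon until a time $t_*$, and as two quarks afterwards. This time may be any function of the pair kinematics.

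Treatment A is a special case of B. For the results in treatment B we assume

$$I_g\ge2I_Q.\tag{10}$$

This follows from Casimir scaling, $I_g=\frac94I_q$, if the mass does not increase the quark rate.

Let $P_i(\epsilon)$ be the loss distribution of all jets initiated by $i$, with mean $\ell_i$. The $Q\to Q$-jets are described by $P_Q$. For gluon and light-quark jets containing heavy flavor we define

$$P_{i\to Q}(\epsilon')=\frac{\langle N\,\delta(\epsilon'-\epsilon)\rangle_i}{n_i},\qquad \ell_{i\to Q}=\ell_i+\frac{\mathrm{Cov}_i(\epsilon,N)}{n_i},\tag{11}$$

where $n_i=\langle N\rangle_i$. A jet is counted once per heavy quark, as appropriate for a low-efficiency tag such as a reconstructed $D^0$. When pairs are rare this agrees with counting each tagged jet once.

For a spectrum falling as $p_T^{-m}$ and $\epsilon\ll p_T$, $R_{AA}$ is the path average of $Z(\nu)=\langle e^{-\nu\epsilon}\rangle$ at $\nu=m/p_T$ [1].

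## IV. Results and discussions

**Ordering at any splitting time.** We begin with treatment B in the double-logarithmic approximation (DLA), where $\gamma\ll1$ at fixed $x=\gamma y$. Pairs are then rare, $n_g=O(\gamma)$, and we work to first order in the pair vertex. The leading parton emits gluons without recoil, as a Poisson process of intensity

$$d\mu_g=\gamma^2\frac{d\omega}{\omega}\frac{d\theta}{\theta},\qquad d\mu_Q\le d\mu_q=r\,d\mu_g.\tag{12}$$

The inequality is the dead cone. Each emission starts an independent subjet with non-negative loss. Call a pair *primary* if the leading gluon produces it, and *secondary* otherwise. Write $\epsilon\preceq\epsilon'$ if $\epsilon'$ is at least as likely as $\epsilon$ to exceed any given value.

Consider a primary pair with angle $\theta_*$ and momentum fraction $z$. The emission intensity is $d\mu_g$ above $\theta_*$, and the sum of two HQ intensities below it. Because $2r<1$, it lies everywhere between that sum and $d\mu_g$. By Eq. (10), the loss rate of the leading line likewise lies between $2I_Q$ and $I_g$, whatever $t_*$ is. Raising a Poisson intensity adds independent emissions and can only increase the loss. So the primary loss lies between that of two HQ jets and that of a gluon jet.

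For secondary pairs we use the Mecke formula [18], which underlies the standard description of size-biased trees [19]. It states that the mean of a sum over points of a Poisson process equals an integral over $d\mu$, with the remaining points forming an unbiased copy of the process. Hence

$$\langle N_{\rm sec}\,F(\epsilon)\rangle_i=\int d\mu_i\,\big\langle N_1\,F(\epsilon_i+\epsilon_1)\big\rangle.\tag{13}$$

Here $(N_1,\epsilon_1)$ belong to the subjet emitted at $(\omega,\theta)$, and $\epsilon_i$ is the loss of an independent untagged jet. A jet with a secondary pair is an ordinary jet plus one extra subjet. Combining the two cases,

$$\epsilon_Q(zp_T)+\epsilon_Q(\bar zp_T)\;\preceq\;\epsilon_{\rm pri}\;\preceq\;\epsilon_g\;\preceq\;\epsilon_{\rm sec},\tag{14}$$

with independent terms on the left. The pair vertex has no soft singularity, so the dependence on $z$ is beyond DLA accuracy. Along every path through the medium we obtain

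$$\boxed{Z_{g\to Q}(\nu)\le Z_Q(\nu)^2,\qquad \ell_{g\to Q}\ge2\,\ell_Q\qquad\text{(DLA)}.}\tag{15}$$

The argument holds for any $\Omega$ and any quenching strength, and it is unchanged by a running coupling.

The same comparison shows that increasing $t_*$ can only increase the loss. The choice $t_*=0$ of Ref. [12] therefore gives a lower bound. The mean loss per pair changes by at most $\int dt\,d\omega\,\omega(I_g-2I_Q)$. For $I_Q=rI_g$ this is one ninth of the loss of a single gluon.

**The high-energy law.** We now drop the DLA and use the complete rates (2) in treatment A. Apply Eq. (7) to the pairs $(N,N)$, $(N,\epsilon)$ and $(\epsilon,\epsilon)$:

$$\Big\langle\Big(\frac N{n_i}-\frac\epsilon{\ell_i}\Big)^2\Big\rangle=V_i-2V_i+V_i+O(e^{-\eta y})=O(e^{-\eta y}).$$

The Cauchy–Schwarz inequality then gives our main result,

$$\boxed{\int d\epsilon\,\Big|P_{i\to Q}(\epsilon)-\frac{\epsilon}{\ell_i}P_i(\epsilon)\Big|\le\Big\langle\Big|\frac N{n_i}-\frac\epsilon{\ell_i}\Big|\Big\rangle=O(e^{-\eta y/2}).}\tag{16}$$

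Up to a power of $Q_0/(p_TR)$, the untagged quenching weight determines the tagged one. No further information on the mass or the medium enters. Equations (7) and (11) also give

$$\ell_Q:\ell_{q\to Q}:\ell_g:\ell_{g\to Q}\;\longrightarrow\;v_q:v_q(1+V_q):1:(1+V_g).\tag{17}$$

Since $V_g>0$, the first inequality of Eq. (1) reverses at high energy, for every coupling and for both charm and bottom.

At weak coupling $\lambda\simeq\gamma$, $v_q\simeq r$ and $\Gamma_i\simeq A_{ig}(2\lambda)\simeq v_i\lambda/2$, while the other entries of $A$ are $O(\gamma^2)$. Equation (6) gives $V_g=1/3$ and $V_q=3/4$, the known relative variances of the multiplicity [20]. The ratios (17) become

$$4:7:9:12 .$$

A $g\to Q$-jet then loses three times as much as a $Q\to Q$-jet, which exceeds the Casimir ratio $9/4$.

A realistic coupling can be treated by hand. For $n_f=5$ and $\alpha_s\simeq0.258$ one has $\lambda=1/2$ and $\gamma^2=0.4926$, and the integrals are elementary:

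$$\frac{A(1/2)}{\gamma^2}=\begin{pmatrix}0.8061&0.3651\\0.6815&-0.1765\end{pmatrix},\qquad v_q=0.572,\qquad\frac{\Gamma}{\gamma^2}=\begin{pmatrix}0.2799\\0.1841\end{pmatrix}.$$

It follows that $V_g=0.133$ and $V_q=0.294$. The ratios (17) are $0.57:0.74:1:1.13$. Corrections to the DLA are thus large, and the factor two in Eq. (15) is not an exact bound beyond that approximation.

Next let partons $i$ initiate fractions $\phi_i$ of all jets. The full HQ jet sample, with all production channels included, weights them by $\phi_in_i$. Equation (7) gives

$$\frac{\ell_{Q\text{-jet}}}{\ell_{\rm incl}}\longrightarrow\frac{\sum_i\phi_iv_i^2(1+V_i)}{(\sum_i\phi_iv_i)^2}\ge1+\min_iV_i>1.\tag{18}$$

Path averaging does not change this limit, since the path enters only through $\beta_\epsilon$.

To compare $R_{AA}$ we must allow for the harder spectrum of tagged jets. To first order in the loss, a spectrum $\Sigma(p_T)$ has $1-R_{AA}=-\Sigma^{-1}\partial_{p_T}(\Sigma\ell)$. If the inclusive spectrum falls as $p_T^{-m}$, the tagged one falls as $p_T^{\lambda-m}$. With $\ell\propto p_T^\lambda$,

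$$\frac{1-R_{AA}^{Q\text{-jet}}}{1-R_{AA}^{\rm incl}}\longrightarrow\frac{m-2\lambda}{m-\lambda}\,\frac{\ell_{Q\text{-jet}}}{\ell_{\rm incl}}.\tag{19}$$

In the example above, this exceeds one for all $m\ge5$ and any gluon fraction. The inversion found for c-jets in Ref. [12] is then the high-energy behavior of b-jets as well.

**The crossover.** To follow the approach to Eq. (17), we expand Eq. (4) to first order in $\gamma$ at fixed $x$. We take treatment A with $M\sim Q_0$ and $I_Q=I_q=rI_g$. Losses are in units of the mean loss of one gluon, $N$ is in units of $\gamma/9$, and $K=\mathrm{Cov}(\epsilon,N)$.

The soft poles produce integrals over $x$. In the regular parts of the rates both daughters may be placed at $y$, because recoil and the dead cone enter at relative order $\gamma^2$. The exception is the vertex that creates the tagged pair. There the shift $\langle\ln z\bar z\rangle=-13/6$ must be kept. Integrating Eq. (2) also gives, at large $y$,

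$$\int^y dy'\!\int dz\,W_{g\to Q\bar Q}\to\frac{\gamma^2}{18}(y-\delta),\qquad\delta=\ln\frac M{Q_0}+\frac{23}{12}.$$

With a dot for $d/dx$ and $U=K_g+\ell_gn_g$, the equations are

$$\begin{aligned}
\dot\ell_g&=\textstyle\int_0^x\ell_g-\gamma\big[\frac{11}{12}\ell_g+\zeta(\ell_g-2\ell_q)\big],\qquad \dot\ell_q=r\int_0^x\ell_g-\frac34r\gamma\ell_g,\\
\dot n_g&=1+\textstyle\int_0^xn_g-\gamma\big[\frac{11}{12}n_g+\zeta(n_g-2n_q)\big],\\
\dot K_g&=\textstyle\int_0^xU+2\ell_q-\ell_g-\gamma\big[\frac{11}{12}U+\frac{13}6\dot\ell_q\big]\\
&\quad-\gamma\zeta\big[K_g-2K_q-(\ell_g-2\ell_q)(n_g-2n_q)\big].
\end{aligned}\tag{20}$$

At $x=0$ we have $\ell_g=1$, $\ell_q=r$, $n_g=-\gamma\delta$ and $K_g=\gamma\delta/9$. The last two values encode the pair threshold. The remaining functions are needed only at leading order, where $\dot n_q=r\int_0^xn_g$ and $\dot K_q=r\int_0^xU$.

Write $S=\sinh x$, $C=\cosh x$, $a=\frac{11}{12}+\frac\zeta9$, $\xi=\frac89\zeta$ and $K_g=K_0+\gamma K_1$. Substitution verifies

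$$\begin{aligned}
\ell_g&=C-\tfrac{\gamma a}2(xC+S),&\ell_q&=r\ell_g+r\gamma(a-\tfrac34)S,\\
n_g&=S-\gamma\big[\tfrac a2xS+\xi(C-1)+\delta C\big],&n_q&=r(S-x),\\
K_0&=\tfrac13SC-\tfrac7{18}S-\tfrac1{18}xC,&K_q&=r(K_0+\tfrac19S).
\end{aligned}$$

Thus $\ell_gn_g=SC+\gamma w$, with $w=-axSC-\frac a2S^2-\xi C(C-1)-\delta C^2$. The last equation of (20) becomes

$$\dot K_1=\textstyle\int_0^x(K_1+w)-b_1SC+b_2S+b_3xC,$$

where $b_1=\frac a3+\frac{11}{12}-\frac\zeta{81}$, $b_2=\frac{4a}3+\frac\xi9-\frac{44}{27}$ and $b_3=\frac{a+\xi}9$. With $b_0=\frac{\xi+\delta}2-\frac a4$, its solution is

$$\begin{aligned}K_1={}&-\tfrac a3xSC+\big(\tfrac a{18}-\tfrac{b_0+b_1}3\big)(\cosh2x-C)+b_0(1-C)\\&+\tfrac\delta9C+\big(\tfrac{\xi+b_2}2+\tfrac{b_3}4\big)xS+\tfrac{b_3}4x^2C.\end{aligned}$$

Equation (11) now yields

$$\frac{\ell_{g\to Q}}{\ell_g}=\rho_0+\gamma\,\frac{K_1-(\rho_0-1)w}{SC}+O(\gamma^2),\qquad\rho_0=\frac43-\frac7{18\cosh x}-\frac x{18\sinh x}.\tag{21}$$

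The leading term rises monotonically from $2C_F/C_A=8/9$ to $4/3$, and crosses one at $x\simeq0.84$. Near threshold the tag replaces a gluon by two quarks, which lowers the loss. At higher energy the preference for large showers dominates. As a check, the limit $x\to\infty$ of Eq. (21) is $\frac43-\gamma(\frac{11}{18}-\frac{2a}9-\frac{2\zeta}{243})$, which agrees with the expansion of $1+V_g$ from Eq. (6).

The correction delays the crossing considerably. Take $\gamma=0.6$, $n_f=5$ and $\delta=1.6$, corresponding to charm with $Q_0\simeq2$ GeV. Equation (21) gives $0.89$ at $p_TR\simeq0.3$ TeV and $1.00$ at $p_TR\simeq1.6$ TeV. The correction is as large as the effect, so these scales are only indicative. They are consistent with Eq. (1) holding at the energies simulated in Ref. [12].

**Color coherence.** The reversal does not require the medium to resolve the whole shower. Consider treatment B in the DLA, with fixed $\theta_c<R$ and the region $\Omega$ given in Sec. III. Let $\omega_0$ be the smallest resolved energy. Summing energy- and angle-ordered emissions gives

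$$\ell_g\lesssim\exp\Big[2\gamma\sqrt{\ln(p_T/\omega_0)\ln(R/\theta_c)}\Big],$$

which grows more slowly than any power of $p_T$. Primary pairs make up a fraction $x/\sinh x$ of the sample, which falls as a power. Their negative contribution to $\ell_{g\to Q}-\ell_g$ therefore tends to zero.

The extra subjet in Eq. (13) is distributed as $(\omega\theta)^\gamma\,d\ln\omega\,d\ln\theta$ at large $p_T$. It lies in $\Omega$ with probability tending to $1-(\theta_c/R)^\gamma$. By Eq. (10), its mean loss is then at least twice the mean loss $\bar\epsilon_Q$ of a single heavy quark. Hence

$$\liminf_{p_T\to\infty}\,(\ell_{g\to Q}-\ell_g)\ge2\bar\epsilon_Q\big[1-(\theta_c/R)^\gamma\big]>0.\tag{22}$$

**Selection strategies.** Equation (14) suggests how to see the bias below the crossover. Take the double-tagged jets of Ref. [12], recluster them by angle, and follow the harder branch, as in flavor-tagged declustering [21].

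- **Strategy-P** keeps jets whose two heavy hadrons separate from each other on this branch.
- **Strategy-S** keeps jets whose two heavy hadrons leave it together in a softer subjet.

In the DLA these select primary and secondary pairs. The first sample is gluon-initiated and loses no more than gluon jets. In the second, Eq. (13) shows that each component loses at least as much as its untagged counterpart. Equation (12) shows that gluon jets, which lose the most, are also enriched by a factor $9/4$ relative to light-quark jets. At this accuracy the Strategy-S sample loses more energy than inclusive jets at every $p_T$, for charm and for bottom.

These results describe energy loss at a given vacuum shower. Medium-induced pair production [14] raises the tagged yield and must be added before comparing $R_{AA}$ with data. We have proved Eqs. (16)–(18) only for fixed coupling in treatment A. They require counting per heavy quark, because a once-per-jet tag saturates when pairs become common.

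## V. Summary

We have calculated the energy loss of HQ jets from gluon splitting to all orders in the vacuum shower. In the DLA, a $g\to Q$-jet loses at least as much as two $Q\to Q$-jets, in distribution and for any splitting time. Jets with primary and secondary pairs lie on opposite sides of the gluon jet.

With complete splitting functions, masses and momentum conservation, the tagged quenching weight approaches $\epsilon P(\epsilon)/\langle\epsilon\rangle$. At high energy $g\to Q$-jets therefore lose more than gluon jets, and both c-jets and b-jets lose more than inclusive jets. Our estimate puts the crossing with gluon jets at the TeV scale, so the secondary-pair selection is the more practical test. A comparison of HQ jets with inclusive jets measures the mass effect only after this tagging bias is accounted for.
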